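\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Competition in a river with a hostile end:\\ the Lou--Lutscher conjecture holds in short rivers and fails in long ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two species which differ only in their diffusion rates and compete in a homogeneous river with a lethal downstream end. A conjecture going back to Lou and Lutscher asserts that one diffusion rate excludes all the others. We first disprove it: if $rL/\alpha\ge700$, where $L$ is the length of the river, $\alpha$ the flow speed and $r$ the growth rate, then every viable diffusion rate can be invaded. Next, we show that for large $rL/\alpha$ no rate is even locally evolutionarily stable. The singular rates are of order $\alpha L/\ln(rL/\alpha)$, they are strict local minima of the invasion exponent, and species with arbitrarily close rates can coexist. Lastly, we prove the conjecture, including global stability, when the river is only slightly longer than the minimal length for persistence. The results on long rivers rest on a factorization of the selection gradient through two monotone first-order transforms of the resident state.
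\end{abstract}

\noindent\textbf{Keywords:} KPP equation; advection; principal eigenvalue; competition; evolution of dispersal.

\medskip

\noindent\textbf{MSC 2020:} 35K57, 35B40, 92D15, 92D25.

\tableofcontents

\section{Introduction}

A population living in a river needs some diffusion, or it is washed out. If the mouth of the river is lethal, too much diffusion is fatal as well. This leads to two questions:
\begin{enumerate}
\item Is there an intermediate diffusion rate which wins against every other one?
\item If not, is there at least a rate which resists all nearby rates?
\end{enumerate}

We examine them for the two-species version of the model of Speirs and Gurney~\cite{SG}:
\begin{equation}\label{eq:sys}
\left\{\begin{array}{ll}
\partial_tu=d\,\partial_{xx}u-\alpha\,\partial_xu+u(r-u-v), & t>0,\ 0<x<L,\vspace{2pt}\\
\partial_tv=D\,\partial_{xx}v-\alpha\,\partial_xv+v(r-u-v), & t>0,\ 0<x<L,\vspace{2pt}\\
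d\,\partial_xu-\alpha u=D\,\partial_xv-\alpha v=0, & t>0,\ x=0,\vspace{2pt}\\
u=v=0, & t>0,\ x=L.
\end{array}\right.
\end{equation}
We think of $v$ as a resident and of $u$ as a mutant. We begin with the setting and with the eigenvalues that measure persistence and invasion.

\subsubsection*{Assumptions and scaling}

The numbers $d,D,\alpha,r,L$ are positive constants. Initial data $u_0,v_0$ are continuous and non-negative. We measure time in units of $1/r$, length in units of $\alpha/r$, densities in units of $r$, and diffusion rates in units of $\alpha^2/r$. From now on, therefore, $\alpha=r=1$ and the river is the interval $(0,\ell)$, where
\[
\ell:=\frac{rL}{\alpha}.
\]
A long river is thus the same thing as a slow current. Integrals without bounds are taken over $(0,\ell)$.

\subsubsection*{Characterization of persistence and invasion}

For $h\in\mathcal C([0,\ell])$, let $\lambda[d;h]$ be the principal eigenvalue of
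\begin{equation}\label{eq:eig}
d\varphi''-\varphi'+h\varphi=\lambda\varphi,\qquad d\varphi'(0)=\varphi(0),\quad\varphi(\ell)=0,\qquad\varphi>0\hbox{ in }[0,\ell).
\end{equation}
The substitution $\varphi=e^{x/(2d)}\psi$ makes this problem self-adjoint. Hence $\lambda[d;h]$ is the maximum of $Q[d;h](\psi)/\int\psi^2$ over the nonzero $\psi\in H^1(0,\ell)$ with $\psi(\ell)=0$, where
\begin{equation}\label{eq:Q}
Q[d;h](\psi):=\int\Big(h-\frac1{4d}\Big)\psi^2-d\int(\psi')^2-\frac{\psi(0)^2}{2}.
\end{equation}
This eigenvalue is simple and isolated. After rescaling the interval to $(0,1)$, it depends smoothly on $(d,\ell,h)$, and so does the normalized eigenfunction~\cite{Kato}. If $\psi$ is a maximizer, then
\begin{equation}\label{eq:der}
\partial_d\lambda[d;h]=\frac{1}{\int\psi^2}\int\Big(\frac{\psi^2}{4d^2}-(\psi')^2\Big),\qquad
\partial_h\lambda[d;h]\cdot\zeta=\frac{\int\zeta\psi^2}{\int\psi^2}.
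\end{equation}

We use two classical facts, for which we refer to~\cite{CC}. The first concerns the logistic equation $\partial_tw=d\,\partial_{xx}w-\partial_xw+w(h-w)$, with smooth $h$ and the boundary conditions of~\eqref{eq:eig}. If $\lambda[d;h]\le0$, all non-negative solutions tend to $0$. If $\lambda[d;h]>0$, there is a unique positive steady state, and it attracts every nonzero non-negative solution in $\mathcal C^1([0,\ell])$. The second fact is that~\eqref{eq:sys} preserves the order defined by $u_1\le u_2$ and $v_1\ge v_2$.

We call $D$ \emph{viable} if $\lambda[D;1]>0$, and we denote by $\theta_D$ the corresponding steady state:
\begin{equation}\label{eq:theta}
D\theta''-\theta'+\theta(1-\theta)=0,\qquad D\theta'(0)=\theta(0),\quad\theta(\ell)=0.
\end{equation}
There is a number $\ell_0\approx2.30$ such that no rate is viable if $\ell\le\ell_0$, while for $\ell>\ell_0$ the viable rates form a bounded open interval $\V$ (see~\cite{SG} and Appendix~\ref{s:app}). For $d>0$ and $D\in\V$, the \emph{invasion exponent} and the \emph{selection gradient} are
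\[
\Lambda(d,D):=\lambda[d;1-\theta_D]\qquad\hbox{and}\qquad G(D):=\partial_d\Lambda(D,D).
\]
We have $\Lambda(D,D)=0$. Since $\lambda[D;1-2\theta_D]<0$, the implicit function theorem shows that $\theta_D$, and hence $\Lambda$, depends smoothly on $D$.

A positive exponent means that the mutant persists:
\begin{equation}\label{eq:persist}
\Lambda(d,D)>0\hbox{ and }u_0\not\equiv0\quad\Longrightarrow\quad\liminf_{t\to+\infty}u(t,x)>0\ \hbox{ for all }x\in[0,\ell).
\end{equation}
Indeed, choose $\eta>0$ with $\lambda[d;1-\theta_D-\eta]>0$. For large $t$ we have $v\le\theta_D+\eta$, and $u$ is then a supersolution of the logistic equation with $h=1-\theta_D-\eta$.

A viable rate $D$ is said to be
\begin{itemize}
\item \emph{unbeatable} if, for every $d\ne D$, the state $(0,\theta_D)$ is asymptotically stable and attracts all solutions of~\eqref{eq:sys} with $v_0\not\equiv0$;
\item \emph{uninvadable} if $\Lambda(d,D)\le0$ for all $d>0$;
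\item \emph{locally uninvadable} if $\Lambda(d,D)\le0$ for all $d$ near $D$;
\item \emph{singular} if $G(D)=0$.
\end{itemize}
Each property implies the next one. The second and third are weak forms of global and local evolutionary stability~\cite{GKMM}. Singular rates exist for every $\ell>\ell_0$, by Lemma~\ref{lem:V}.

\subsubsection*{The conjecture and earlier work}

Without advection, the slower of two diffusers wins in a heterogeneous habitat~\cite{DHMP,Has}. In a homogeneous river the faster one wins if the downstream end is closed, satisfies a free-flow condition, or lies between these two cases~\cite{LL,LZ}. For a lethal end, Lou and Lutscher~\cite{LL} were led by a spatially implicit model to predict an intermediate evolutionarily stable rate. The prediction is repeated in~\cite{LamLou}. Lam, Liu and Lou~\cite[Conjecture~3]{LLL} state it for~\eqref{eq:sys} in a form which, in our terminology, reads as follows.

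\medskip
\noindent\textbf{Conjecture.} \emph{Whenever viable rates exist, one of them is unbeatable.}
\medskip

\noindent They single out weak advection as the most accessible case, and expect the unbeatable rate to tend to $0$ with $\alpha$.

The closest results known to us concern neighbouring models. For two patches, Xiang and Fang~\cite{XF} found a unique rate whose semi-trivial state is linearly stable against all other rates. For a finite loss rate at the downstream end, Hao, Lam and Lou~\cite{HLL} obtained a finite evolutionarily stable rate for some parameter values, and computed a variety of invasion diagrams. In a closed river with heterogeneous resources, both evolutionarily stable rates and branching points can occur~\cite{LLLut}. We know of no earlier proof or disproof of the conjecture for any value of $\ell$.

\section{Main results}

Section~\ref{s:21} answers both questions negatively in long rivers, and Section~\ref{s:22} answers them positively in short ones. Section~\ref{s:23} presents the tool used for long rivers.

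\subsection{Long rivers}\label{s:21}

\subsubsection*{Every rate can be invaded}

Our first result disproves the conjecture, with explicit invaders.

\begin{theorem}\label{th:global}
Let $\ell\ge700$ and let $D$ be viable.
\begin{enumerate}[label=$(\roman*)$]
\item If $D<27$, then $G(D)>0$. In particular, $\Lambda(d,D)>0$ for all $d>D$ close to $D$.
\item If $D\ge27$, then $\Lambda(1,D)>0$.
\end{enumerate}
Thus no rate is uninvadable, and no rate is unbeatable.
\end{theorem}

For fixed $r$ and $L$, the conjecture therefore fails for all $\alpha\le rL/700$. The two items reflect the two ends of the river. A slow resident is beaten upstream, where diffusion helps against the current. A fast resident leaves a depleted layer of width about $\sqrt D$ next to the lethal end, and a slow mutant can live inside this layer. When $\ell$ is large, every resident is exposed to at least one of these invasions.

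\subsubsection*{Nearby rates invade too}

The invader in item~$(ii)$ is far from the resident, so Theorem~\ref{th:global} leaves room for a locally uninvadable rate. The next result rules this out for large $\ell$.

\begin{theorem}\label{th:local}
There are $\ell_1>\ell_0$ and $C>1$ such that, if $\ell\ge\ell_1$, every singular rate $D$ satisfies
\[
\frac1C\,\frac{\ell}{\ln\ell}\le D\le C\,\frac{\ell}{\ln\ell}\qquad\hbox{and}\qquad\partial_d^2\Lambda(D,D)>0.
\]
In particular, no rate is locally uninvadable.
\end{theorem}

In the original variables, the singular rates are of order $\alpha L/\ln(rL/\alpha)$. They do tend to $0$ with $\alpha$, as anticipated in~\cite{LLL}. However, they are invaded by all nearby mutants, both faster and slower. Coexistence follows.

\begin{corollary}\label{cor}
Let $\ell\ge\ell_1$. There are viable rates $d_n<D_n$, converging to the same singular rate, such that $\Lambda(d_n,D_n)>0$ and $\Lambda(D_n,d_n)>0$. For $(d,D)=(d_n,D_n)$, both species persist in the sense of~\eqref{eq:persist} whenever $u_0\not\equiv0$ and $v_0\not\equiv0$.
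\end{corollary}

\subsection{Short rivers}\label{s:22}

The conjecture is true near the threshold of persistence.

\begin{theorem}\label{th:short}
There is $\delta>0$ such that, for $\ell_0<\ell<\ell_0+\delta$, there is exactly one singular rate, and this rate is unbeatable.
\end{theorem}

For fixed $r$ and $L$, this covers the flow speeds just below the washout speed $rL/\ell_0$. We do not decide the conjecture for $\ell_0+\delta\le\ell<700$, and the constant $700$ has not been optimized. We also do not know whether a single critical length separates the two regimes.

\subsection{Two first-order transforms of the resident state}\label{s:23}

The transforms below resemble one in the work of Boutillon, Hamel and Roques~\cite{BHR} on periodic KPP equations. They observe that if $\phi>0$ solves $\phi''+b\phi'+(\beta+\gamma b)\phi=k\phi$, then
\begin{equation}\label{eq:BHR}
(\phi'+\gamma\phi)\exp\Big(\int_0^xb\Big)
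\end{equation}
solves the same equation with the advection reversed, and that $\phi'+\gamma\phi$ has at most one zero unless it vanishes identically.

Expressions of the same form arise for the nonlinear state $\theta=\theta_D$, with $b=-1/D$ and two values of $\gamma$. Set
\begin{equation}\label{eq:py}
p:=e^{-x/D}\theta',\qquad y:=\theta-D\theta',\qquad\Gamma(x):=\int_0^xp\,y,\qquad N:=\int e^{-x/D}\theta^2.
\end{equation}
The function $p$ is~\eqref{eq:BHR} with $\gamma=0$. It solves the linearized equation with the current reversed, namely $Dp''+p'+(1-2\theta)p=0$. The function $y$ is the flux of the resident, and $-D^{-1}e^{-x/D}y$ is~\eqref{eq:BHR} with $\gamma=-1/D$. Their product is the local contribution to selection.

\begin{proposition}\label{prop}
Let $D$ be viable and $\theta=\theta_D$.
\begin{enumerate}[label=$(\roman*)$]
\item We have $0<\theta<1$ in $[0,\ell)$. The function $y$ is increasing, with $y(0)=0$. The function $p$ is decreasing and has exactly one zero $x_0\in(0,\ell)$.
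\item $G(D)=\Gamma(\ell)/(DN)$.
\item If $D$ is singular, then $\Gamma\ge0$ in $[0,\ell]$ and
\begin{equation}\label{eq:second}
\partial_d^2\Lambda(D,D)\ge\frac{2}{D^3N}\int\Big(\frac{e^{x/D}\,\Gamma^2}{\theta^2}+2D\,\Gamma\,\frac{\theta'}{\theta}-\Gamma\Big).
\end{equation}
\end{enumerate}
\end{proposition}

So the part of the river upstream of $x_0$ selects for faster diffusion, and the rest selects for slower diffusion. Formulas like~$(ii)$, together with sign properties of $\theta'$ and of the flux, already appear in~\cite{LL,LZ}, in situations where the integrand keeps one sign. Here the two contributions compete. The monotonicity of the transforms lets us compare them, and~$(iii)$ tells what happens when they balance. For item~$(ii)$ of Theorem~\ref{th:global} we use a device which also appears in~\cite{BHR}: a favourable subinterval bounds the principal eigenvalue from below, whatever happens outside it.

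\paragraph{Outline of the paper.} Proposition~\ref{prop} is proved in Section~\ref{s:prop}. Section~\ref{s:long} contains the estimates at both ends of the river and the proofs of Theorems~\ref{th:global} and~\ref{th:local} and of Corollary~\ref{cor}. Theorem~\ref{th:short} is proved in Section~\ref{s:short}. Appendix~\ref{s:app} describes the set of viable rates.

\section{The first two derivatives of the invasion exponent: proof of Proposition~\ref{prop}}\label{s:prop}

\begin{proof}[Proof of Proposition~\ref{prop}, items $(i)$ and $(ii)$]
Since $\theta'(0)=\theta(0)/D>0$, the maximum of $\theta$ is interior, and~\eqref{eq:theta} shows that it is at most $1$. By uniqueness for the Cauchy problem, it is not equal to $1$, and for the same reason $\theta'(\ell)<0$. Equation~\eqref{eq:theta} gives
\begin{equation}\label{eq:mono}
y'=\theta(1-\theta)>0,\qquad Dp'=-e^{-x/D}\,\theta(1-\theta)<0\qquad\hbox{in }[0,\ell).
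\end{equation}
As $y(0)=0$ and $p(0)>0>p(\ell)$, item~$(i)$ follows.

The function $\psi:=e^{-x/(2D)}\theta$ is a maximizer for $\lambda[D;1-\theta]=0$, and $\int\psi^2=N$. Moreover,
\begin{equation}\label{eq:g}
g:=\frac{\psi^2}{4D^2}-(\psi')^2=e^{-x/D}\,\theta'\Big(\frac\theta D-\theta'\Big)=\frac{p\,y}{D}.
\end{equation}
Item~$(ii)$ is then a consequence of~\eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}, item $(iii)$]
Assume that $\Gamma(\ell)=0$. The function $\Gamma$ increases on $[0,x_0]$ and decreases on $[x_0,\ell]$, so $\Gamma\ge0$. Put $K:=\Gamma/D$, so that $K'=g$ and $K(0)=K(\ell)=0$, and let $f$ be a primitive of
\[
f':=-\frac{K+\psi\psi'}{D\psi^2}.
\]
The numerator vanishes at $\ell$, and its derivative is $\psi^2/(4D^2)+\psi\psi''=O(\ell-x)$. Since $\psi'(\ell)\ne0$, the function $f'$ is bounded. Thus $\chi:=\psi f$ is an admissible test function.

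Write $Q_d:=Q[d;1-\theta]$. As $\psi$ is an eigenfunction with eigenvalue $0$, we have
\[
Q_D(\psi+\tau\chi)=\tau^2Q_D(\chi)=-\tau^2D\int\psi^2(f')^2 .
\]
Expanding~\eqref{eq:Q} in $d=D+\tau$, and using $\int g=0$, we get $Q_{D+\tau}(\psi+\tau\chi)=J\tau^2+O(\tau^3)$, where
\begin{align*}
J&=-D\int\psi^2(f')^2+2\int\big(fg-\psi\psi'f'\big)-\frac{N}{4D^3}\\
&=-D\int\psi^2(f')^2-2\int(K+\psi\psi')f'-\frac{N}{4D^3}\\
&=\frac1D\int\Big(\frac{(K+\psi\psi')^2}{\psi^2}-\frac{\psi^2}{4D^2}\Big)
=\frac1D\int\Big(\frac{K^2}{\psi^2}+2K\frac{\psi'}{\psi}\Big).
\end{align*}
The last equality uses $\int g=0$ again. The integrands are bounded, because $K=O(\ell-x)$. Since $\Lambda(D,D)=G(D)=0$, the variational formula yields $\partial_d^2\Lambda(D,D)\ge2J/N$. Substituting $K=\Gamma/D$ and $\psi'/\psi=\theta'/\theta-1/(2D)$ gives~\eqref{eq:second}.
\end{proof}

\section{Long rivers: proofs of Theorems~\ref{th:global} and~\ref{th:local}}\label{s:long}

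In this section $D$ is viable and $\theta=\theta_D$. We write
\[
M:=\theta(x_0)=\max\theta,\qquad\sigma:=-\theta'(\ell),\qquad I_+:=\int_0^{x_0}p\,y,\qquad I_-:=\int_{x_0}^\ell|p|\,y,
\]
and we let $x_1\in(x_0,\ell)$ be the point where $\theta(x_1)=M/2$. By Proposition~\ref{prop}, $G(D)$ has the sign of $I_+-I_-$.

\subsection{Estimates at the two ends of the river}

\begin{lemma}\label{lem:down}
For every viable $D$,
\begin{gather}
D\sigma\le1+\sqrt{1+D/3},\qquad\theta(x)\le\sigma(\ell-x)\ \hbox{ in }[0,\ell],\label{eq:d1}\\
I_-\le\sigma(\ell+D)\,e^{-\ell/D},\label{eq:d2}\\
\ell-x_1\le\sqrt{3D/2},\qquad\int_{x_1}^\ell|p|\,y\ge M^2\sqrt{D/24}\;e^{-\ell/D}.\label{eq:d3}
\end{gather}
\end{lemma}

\begin{proof}
In $(x_0,\ell)$ we have $D\theta''=\theta'-\theta(1-\theta)<0$, so $|\theta'|\le\sigma$ there. This gives $\theta\le\sigma(\ell-x)$ in $[x_0,\ell]$. In $[0,x_0]$ the same bound follows from $\theta\le M\le\sigma(\ell-x_0)$.

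Let $F(s):=s^2/2-s^3/3$. The energy $E:=D(\theta')^2/2+F(\theta)$ satisfies $E'=(\theta')^2$. Hence
\[
\frac{D\sigma^2}{2}=F(M)+\int_{x_0}^\ell(\theta')^2\le\frac16+\sigma,
\]
which completes the proof of~\eqref{eq:d1}.

Since $p$ is decreasing, $|p|\le|p(\ell)|=\sigma e^{-\ell/D}$ in $[x_0,\ell]$. Also, $\int_{x_0}^\ell y=\int_{x_0}^\ell\theta+DM\le\ell+D$. This proves~\eqref{eq:d2}.

In $[x_1,\ell]$ we have $E\ge F(M)$ and $\theta\le M/2$. Therefore
\[
\frac{D(\theta')^2}{2}\ge F(M)-F(M/2)=\frac{3M^2}{8}-\frac{7M^3}{24}\ge\frac{M^2}{12},
\]
that is, $|\theta'|\ge M/\sqrt{6D}$. As $\int_{x_1}^\ell|\theta'|=M/2$, we obtain the bound on $\ell-x_1$, and $\int_{x_1}^\ell(\theta')^2\ge M^2/\sqrt{24D}$. Finally, $|p|\,y\ge e^{-\ell/D}D(\theta')^2$ in $[x_1,\ell]$, and~\eqref{eq:d3} follows.
\end{proof}

\begin{lemma}\label{lem:up}
Let $D$ be viable.
\begin{enumerate}[label=$(\roman*)$]
\item For $0\le x\le x_0$, we have $\int_x^{x_0}p\,y\le e^{-x/D}M^2/2$.
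\item If $D\le1/2$, then $G(D)>0$.
\item If $D\ge1/2$ and $\ell\ge2\pi\sqrt D$, then $M>1/4$ and $I_+\ge2^{-15}D^{-2}e^{-25/D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $[0,x_0]$ we have $\theta'\ge0$ and $y\le\theta$, which gives~$(i)$.

For~$(ii)$, let $\psi=e^{-x/(2D)}\theta$. The identity $Q[D;1-\theta](\psi)=0$ gives
\[
D\int(\psi')^2<\Big(1-\frac1{4D}\Big)N\le\frac{N}{4D},
\]
and $G(D)>0$ by~\eqref{eq:der}.

We turn to~$(iii)$. Note that $\ell>4$. We claim that $\theta>1/4$ somewhere in $[0,4]$. Assume the contrary. By~\eqref{eq:mono}, the ratio $P:=y/\theta$ satisfies $P(0)=0$ and
\[
P'=1-\theta-\frac{P(1-P)}{D}\ge\frac34-\frac1{4D}\ge\frac14\quad\hbox{ in }[0,4].
\]
Thus $P(4)\ge1$, which means $\theta'(4)\le0$. Hence $x_0\le4$, and $\theta\le1/4$ in all of $[0,\ell]$. Testing~\eqref{eq:Q} with $\sin(\pi x/\ell)$ then gives
\[
0=\lambda[D;1-\theta]>\frac34-\frac1{4D}-\frac{D\pi^2}{\ell^2}\ge0,
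\]
a contradiction. The claim is proved, and $M>1/4$. Since $y>0$ in $(0,\ell]$, the function $e^{-x/D}\theta$ is decreasing. The claim therefore also gives
\[
a:=\theta(0)\ge\tfrac14\,e^{-4/D}.
\]

Next, $y(x)\le x/4$ by~\eqref{eq:mono}, while $y(x_0)=M\ge a$. So $x_0\ge4a$, and $D\theta'=\theta-y\ge a/2$ in $[0,2a]$. For $x\in[0,a]$, it follows that
\[
1-\theta(x)\ge\theta(2a)-\theta(a)\ge\frac{a^2}{2D},\qquad y(x)\ge\frac{a^3x}{2D},\qquad p(x)\ge\frac{a\,e^{-1/D}}{2D}.
\]
Integrating $p\,y$ over $[0,a]$, we get $I_+\ge e^{-1/D}a^6/(8D^2)\ge2^{-15}D^{-2}e^{-25/D}$.
\end{proof}

Combining Lemma~\ref{lem:up}~$(iii)$ with~\eqref{eq:d2}, we obtain the implication
\begin{equation}\label{eq:key}
D\ge\tfrac12,\quad\ell\ge2\pi\sqrt D,\quad G(D)\le0\qquad\Longrightarrow\qquad e^{(\ell-25)/D}\le2^{15}D^2\sigma(\ell+D).
\end{equation}

\subsection{Every rate can be invaded: proof of Theorem~\ref{th:global}}

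\begin{proof}[Proof of Theorem~\ref{th:global}, item $(i)$]
By Lemma~\ref{lem:up}~$(ii)$, we may assume that $1/2<D<27$. Then $\ell\ge2\pi\sqrt D$, and $D^2\sigma\le27(1+\sqrt{10})<114$ by~\eqref{eq:d1}. If $G(D)\le0$, then~\eqref{eq:key} gives
\[
\frac{e^{(\ell-25)/27}}{\ell+27}\le2^{15}\cdot114<4\cdot10^6.
\]
The left-hand side is increasing in $\ell$, and at $\ell=700$ it equals $e^{25}/727>9\cdot10^7$. This contradiction shows that $G(D)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}, item $(ii)$]
The function $D\mapsto(1+\sqrt{1+D/3})/D$ is decreasing. So, for $D\ge27$,
\[
\sigma\le\frac{1+\sqrt{10}}{27}<0.155<\frac1{2\pi}.
\]
Let $\zeta(x):=\sin((\ell-x)/2)$ in $[\ell-2\pi,\ell]$ and $\zeta:=0$ elsewhere. Then $\int(\zeta')^2=\frac14\int\zeta^2$ and, by symmetry, $\int(\ell-x)\zeta^2=\pi\int\zeta^2$. Using~\eqref{eq:Q} with $d=1$ and the bound $\theta\le\sigma(\ell-x)$, we conclude that
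\[
\Lambda(1,D)\ge1-\pi\sigma-\frac14-\frac14>0.\qedhere
\]
\end{proof}

\subsection{Singular rates: proofs of Theorem~\ref{th:local} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $\ell$ be large and let $D$ be singular, so that $I_+=I_-$. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

\emph{Step 1: the size of $D$.} By Lemma~\ref{lem:up}~$(ii)$, $D>1/2$. If $D\le\ell^2/(4\pi^2)$, then~\eqref{eq:key} and~\eqref{eq:d1} give $e^{(\ell-25)/D}\le C\ell^5$, whence
\[
D\ge c\,\ell/\ln\ell.
\]
This bound also holds, trivially, if $D>\ell^2/(4\pi^2)$. On the other hand, Lemma~\ref{lem:up}~$(i)$ and~\eqref{eq:d3} yield
\[
\frac{M^2}{2}\ge I_+=I_-\ge M^2\sqrt{D/24}\;e^{-\ell/D}.
\]
So $\ell/D\ge\frac12\ln(D/6)\ge c\ln\ell$. This proves the two-sided bound on $D$. For large $\ell$, we deduce that $D$ is large and that
\begin{equation}\label{eq:regime}
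2\pi\sqrt D\le2D\le\ell\le CD\ln D,\qquad M>\tfrac14,\qquad\sigma\le C/\sqrt D,
\end{equation}
by Lemma~\ref{lem:up}~$(iii)$ and~\eqref{eq:d1}.

\emph{Step 2: the positive term in~\eqref{eq:second}.} Put $\kappa:=e^{-\ell/D}$. Since $\Gamma(\ell)=0$, \eqref{eq:d3} gives $\Gamma(x_1)\ge c\sqrt D\,\kappa$. Let $x\in[\ell-2D,\ell-D]$. Then $x<x_1$, again by~\eqref{eq:d3}. As $p\,y\le0$ in $[x_0,\ell]$, Lemma~\ref{lem:up}~$(i)$ gives
\[
\Gamma(x)=\Gamma(x_1)-\int_x^{x_1}p\,y\ge c\sqrt D\,\kappa-\tfrac12e^{2}\kappa\ge c\sqrt D\,\kappa.
\]
Using $\theta<1$, and $e^{x/D}\ge e^{-2}/\kappa$ on this interval of length $D$, we get
\begin{equation}\label{eq:t1}
\int\frac{e^{x/D}\,\Gamma^2}{\theta^2}\ge cD^2\kappa.
\end{equation}

\emph{Step 3: the other two terms.} By~\eqref{eq:d2} and~\eqref{eq:regime},
\[
0\le\Gamma\le I_-\le C\sqrt D\,(\ln D)\,\kappa,
\]
and therefore
\begin{equation}\label{eq:t2}
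\int\Gamma\le CD^{3/2}(\ln D)^2\kappa.
\end{equation}
The function $\Gamma\theta'/\theta$ is non-negative in $[0,x_0]$, and its integral over $[x_0,x_1]$ is at least $-I_-\ln2$. For $x\in[x_1,\ell]$, the monotonicity of $y$ and the first bound in~\eqref{eq:d3} give
\[
\Gamma(x)=\int_x^\ell|p|\,y\le e^{-x_1/D}\,y(\ell)\,\theta(x)\le C\sqrt D\,\kappa\,\theta(x),
\]
since $y(\ell)=D\sigma$. Hence $\int_{x_1}^\ell\Gamma|\theta'|/\theta\le C\sqrt D\,\kappa$. Altogether,
\begin{equation}\label{eq:t3}
2D\int\Gamma\,\frac{\theta'}{\theta}\ge-CD^{3/2}(\ln D)\,\kappa.
\end{equation}

By~\eqref{eq:t1}--\eqref{eq:t3}, the integral in~\eqref{eq:second} is at least $\kappa\big(cD^2-CD^{3/2}(\ln D)^2\big)$. This is positive for large $\ell$, so $\partial_d^2\Lambda(D,D)>0$. Since a locally uninvadable rate would be singular with $\partial_d^2\Lambda(D,D)\le0$, there is none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
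By Lemma~\ref{lem:V}, $G$ is positive near the left end of $\V$ and negative near its right end. Repeated bisection gives viable rates $d_n<D_n$ with $G(d_n)>0\ge G(D_n)$, which converge to a common limit $D^*\in\V$. By continuity, $D^*$ is singular. By Theorem~\ref{th:local}, $\partial_d^2\Lambda>0$ near $(D^*,D^*)$. For large $n$, strict convexity in the first variable gives
\[
\Lambda(D_n,d_n)>G(d_n)(D_n-d_n)>0,\qquad\Lambda(d_n,D_n)>G(D_n)(d_n-D_n)\ge0.
\]
It remains to discard the first terms of the sequences and to apply~\eqref{eq:persist} to each species.
\end{proof}

\section{Short rivers: proof of Theorem~\ref{th:short}}\label{s:short}

Let $\ell>\ell_0$ be close to $\ell_0$. In this section $\|\cdot\|$ is the supremum norm, and the constants $c$, $C$ and those in $O(\cdot)$ are independent of $\ell$. By Lemma~\ref{lem:V},
\[
\eps:=|\V|+\sup_{D\in\V}\|\theta_D\|\longrightarrow0\quad\hbox{ as }\ell\to\ell_0.
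\]
By the same lemma and the smoothness of $\lambda$, we have
\[
-C\le\partial_d^2\lambda[d;h]\le-2c\qquad\hbox{for $d\in\V$ and $\|h-1\|\le2\eps$.}
\]
Fix any singular rate $D$ and write $\theta=\theta_D$. Then
\begin{equation}\label{eq:quad}
-C(d-D)^2\le\Lambda(d,D)\le-c(d-D)^2\qquad\hbox{for all }d\in\V.
\end{equation}
The following lemma excludes coexistence states and shows that $D$ invades every other resident.

\begin{lemma}\label{lem:short}
If $\ell$ is close enough to $\ell_0$, then the following holds for every $d\in\V\setminus\{D\}$. Every non-negative steady state $(u,v)$ of~\eqref{eq:sys} with $u\not\equiv0$ satisfies $\lambda[D;1-u-v]>0$.
\end{lemma}

\begin{proof}
Set $U:=u+v$, $h:=1-U$, $\tau:=d-D$ and $\Delta:=\|U-\theta\|$. By comparison, $u\le\theta_d$ and $v\le\theta$. So $\|U\|$, $\Delta$ and $|\tau|$ are at most $2\eps$.

Let $\varphi[d;h]$ be the eigenfunction of~\eqref{eq:eig} with integral $1$, and let $\varphi_*:=\varphi[D;1-\theta]$. We have $\lambda[d;h]=0$, and
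\[
u=a\,\varphi[d;h],\qquad v=b\,\varphi[D;h],\qquad\theta=a_*\varphi_*,
\]
with $0\le a,b\le C\eps$ (and $b=0$ if $v\equiv0$). Since $\varphi[\cdot\,;\cdot]$ is locally Lipschitz,
\begin{equation}\label{eq:U}
U-\theta=(a+b-a_*)\,\varphi_*+O\big(\eps|\tau|+\eps\Delta\big).
\end{equation}
On the other hand, \eqref{eq:der} gives
\[
0=\lambda[d;h]=\Lambda(d,D)-\int\rho\,(U-\theta)+O(\Delta^2),
\]
where $\rho$ is the square of the $L^2$-normalized maximizer for $\lambda[d;1-\theta]$. By continuity, $\int\rho\,\varphi_*\ge c$. Inserting~\eqref{eq:quad} and~\eqref{eq:U}, and using $\tau^2+\Delta^2\le2\eps(|\tau|+\Delta)$, we find that $|a+b-a_*|\le C\eps(|\tau|+\Delta)$. Then~\eqref{eq:U} yields $\Delta\le C\eps(|\tau|+\Delta)$. For small $\eps$, this means that
\[
\Delta\le C\eps|\tau|.
\]
Finally, the mixed derivative $\partial_d\partial_h\lambda$ is locally bounded, so
\begin{align*}
\lambda[D;h]=\lambda[D;h]-\lambda[d;h]&=\Lambda(D,D)-\Lambda(d,D)+O(|\tau|\Delta)\\
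&\ge(c-C\eps)\,\tau^2>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Let $d\ne D$. We have $\Lambda(d,D)<0$. This follows from~\eqref{eq:quad} if $d\in\V$, and from $\Lambda(d,D)<\lambda[d;1]\le0$ otherwise. Since also $\lambda[D;1-2\theta]<0$, the state $(0,\theta)$ is linearly stable, hence asymptotically stable.

Let $(u,v)$ be a solution with $v_0\not\equiv0$. If $d\notin\V$, then $u\to0$. Comparison with the logistic equations for $h=1$ and $h=1-\eta$, with $\eta>0$ arbitrarily small, then gives $v\to\theta$.

Assume now that $d\in\V$. Lemma~\ref{lem:short}, applied to $(\theta_d,0)$, allows us to fix $\eta>0$ such that
\[
\mu:=\lambda[D;1-(1+\eta)\theta_d]>0.
\]
Let $\varphi$ be the corresponding eigenfunction. The function $u$ lies below a solution of the logistic equation which tends to $\theta_d$ in $\mathcal C^1$. So $u(T,\cdot)\le(1+\eta)\theta_d$ for some $T>0$. By the Hopf lemma, there is $\nu>0$ such that $v(T,\cdot)\ge\nu\varphi$ and $\nu\|\varphi\|\le\mu$.

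Let $(\overline u,\underline v)$ be the solution of~\eqref{eq:sys} equal to $((1+\eta)\theta_d,\nu\varphi)$ at time $T$. The first component of this datum is a stationary supersolution, and the second is a stationary subsolution. Hence $\overline u$ is non-increasing in time, $\underline v$ is non-decreasing, and they converge to a steady state $(u_\infty,v_\infty)$ with $v_\infty\not\equiv0$. In particular, $\lambda[D;1-u_\infty-v_\infty]=0$. Lemma~\ref{lem:short} forces $u_\infty\equiv0$, and then $v_\infty=\theta$. Now $u\le\overline u$ and $v\ge\underline v$ for $t\ge T$, and $v$ lies below a logistic solution which tends to $\theta$. We conclude that $(u,v)\to(0,\theta)$.

Thus every singular rate is unbeatable. There is at least one by Lemma~\ref{lem:V}, and two distinct rates cannot both be unbeatable.
\end{proof}

\appendix

\section{The set of viable rates}\label{s:app}

The formula for the critical length used below is due to Speirs and Gurney~\cite{SG}. We derive the consequences needed above. Write $k(D,\ell):=\lambda[D;1]$.

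\begin{lemma}\label{lem:V}
There are $\ell_0>0$ and $D_0>1/4$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item No rate is viable if $\ell\le\ell_0$. If $\ell>\ell_0$, then $\V=(D_-,D_+)$ with $1/4<D_-<D_0<D_+<+\infty$.
\item For $\ell>\ell_0$, the function $G$ is positive near $D_-$ and negative near $D_+$. In particular, it vanishes in $\V$.
\item $\partial_D^2k(D_0,\ell_0)<0$. As $\ell\to\ell_0$, we have $D_\pm\to D_0$ and $\sup_{D\in\V}\|\theta_D\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:Q}, $k<0$ if $D\le1/4$. For $D>1/4$, write $\sqrt{4D-1}=\tan\omega$ with $\omega\in(0,\pi/2)$. If $k=0$, the maximizer is a multiple of $\sin\big((\ell-x)\tan\omega/(2D)\big)$. Its positivity and the boundary condition at $0$ show that $k(D,\ell)=0$ exactly when
\[
\ell=\ell^*(D):=\frac{\pi-\omega}{\sin2\omega}.
\]
Moreover, $\partial_\ell k=D\psi'(\ell)^2/\int\psi^2>0$, where $\psi$ is a maximizer. So $D$ is viable if and only if $\ell>\ell^*(D)$.

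The function $\ln\ell^*$ tends to $+\infty$ at both ends of $(0,\pi/2)$, and its second derivative with respect to $\omega$ is
\[
\frac{4}{\sin^22\omega}-\frac{1}{(\pi-\omega)^2}>0.
\]
Thus $\ell^*$ has a unique critical point $D_0$, and it is a nondegenerate minimum. Put $\ell_0:=\ell^*(D_0)$; numerically, $D_0\approx0.64$ and $\ell_0\approx2.30$. This proves~$(i)$, and also that $D_\pm\to D_0$ as $\ell\to\ell_0$. Differentiating the identity $k(D,\ell^*(D))=0$ once and twice, we get
\begin{equation}\label{eq:ends}
\partial_Dk(D_-,\ell)>0>\partial_Dk(D_+,\ell),\qquad\partial_D^2k(D_0,\ell_0)<0.
\end{equation}

Next, let $(D,\ell)$ range over a compact subset of $(0,+\infty)^2$, with $D$ viable, and let $\psi=e^{-x/(2D)}\theta_D$. The identity $Q[D;1-\theta_D](\psi)=0$ gives
\[
\int\theta_D\,\psi^2\le k\int\psi^2\qquad\hbox{and}\qquad D\int(\psi')^2\le\int\psi^2.
\]
The first inequality and H\"older's inequality give $\|\psi\|_{L^2}\le Ck$. The second then gives $\|\theta_D\|_\infty\le Ck(D,\ell)$. Since $k(D_0,\ell_0)=0$, this completes the proof of~$(iii)$. It also shows that $\theta_D\to0$ as $D\to D_\pm$ for fixed $\ell$. Therefore $G(D)\to\partial_Dk(D_\pm,\ell)$, and~$(ii)$ follows from~\eqref{eq:ends}.
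\end{proof}

\end{document}
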